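# Hölder stability of the Mazur–Ulam property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an $\varepsilon$-onto $\varepsilon$-isometry between the unit spheres of two arbitrary normed spaces. We prove that its radial extension distorts distances in the unit ball by at most $C\varepsilon^{1/6}$, and is additive there up to $C\varepsilon^{1/6}\log(2/\varepsilon)$, where $C$ is an absolute constant. The case $\varepsilon=0$ is the recent solution of Tingley's problem, which we do not use. If the domain is $C(K)$ with $K$ Stonean, the target is complete and $\varepsilon$ is small, then $f$ is within the latter error of a linear isomorphism.

## 1. Introduction

All spaces are nonzero and real; complex spaces are regarded as real ones. We write $S_X$ and $B_X$ for the unit sphere and closed unit ball of $X$. A Banach space $X$ has the *Mazur–Ulam property* if every surjective isometry from $S_X$ onto the sphere of a Banach space extends to a linear isometry.

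### Known results

Cueto-Avellaneda and Peralta [2] proved this for the complex space $C(K)$, with $K$ Stonean and the target complex. The property was later established for unital C\*-algebras by Mori and Ozawa [8], for all JBW\*-triples in work completed by Kalenda and Peralta [5], and for two-dimensional spaces by Banakh [1]. See also Nakamura and Tanaka [10] for the finite-dimensional setting. In September 2026, OpenAI [11] proved that **every Banach space has the Mazur–Ulam property**, which settles Tingley's problem.

The proof in [11] passes to an ultrapower, exploits exact equality in the triangle inequality, and applies Darbo's fixed-point theorem. It gives no estimate for maps that preserve distances only approximately.

For maps defined on whole Banach spaces, stability is the Hyers–Ulam problem, solved by Gevirtz [3]. For maps between balls, Kalton and Ostrovskii [6] obtained qualitative stability by ultraproducts. Approximate isometries of spheres were considered in [7]. To my knowledge, no rate valid for the spheres of general spaces was known.

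### New results

A map $f:S_X\to S_Y$ is an *$\varepsilon$-isometry* if
$$\big|\|f(x)-f(y)\|-\|x-y\|\big|\le\varepsilon\qquad(x,y\in S_X).$$
It is *$\varepsilon$-onto* if each point of $S_Y$ is within $\varepsilon$ of some $f(x)$. We do not assume that $f$ is continuous, injective or odd. Its *radial extension* is $F(tx)=tf(x)$, for $t\ge0$ and $x\in S_X$. Put
$$\eta(\varepsilon)=\varepsilon^{1/6}\log(2/\varepsilon),\qquad \eta(0)=0.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $X,Y$ be normed spaces, let $0\le\varepsilon\le1$, and let $f:S_X\to S_Y$ be an $\varepsilon$-onto $\varepsilon$-isometry. Then, for all $a,b\in X$,*
$$\big|\|Fa-Fb\|-\|a-b\|\big|\le C\varepsilon^{1/6}\max(\|a\|,\|b\|),\tag{1}$$
$$\|F(a+b)-Fa-Fb\|\le C\eta(\varepsilon)(\|a\|+\|b\|).\tag{2}$$

For $\varepsilon=0$, this says that $F$ is a surjective linear isometry, which is the theorem of [11]. Applying [11] to ultraproducts gives (1) and (2) only with an unspecified $o(1)$. What is new is the power rate, uniform over all spaces and all dimensions.

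For the spaces of [2] we obtain a linear approximation.

**Theorem 2.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $K$ be Stonean, let $X=C(K)$ with real or complex values, and let $Y$ be a Banach space. If $0\le\varepsilon\le\varepsilon_0$ and $f:S_X\to S_Y$ is an $\varepsilon$-onto $\varepsilon$-isometry, then there is a real-linear isomorphism $T$ of $X$ onto $Y$ such that*
$$\|Tx-f(x)\|\le C\eta(\varepsilon)\qquad(x\in S_X).$$

This applies to every commutative von Neumann algebra.

For general spaces, (2) cannot be replaced by closeness to a linear map. The Mazur maps $S_{\ell_p}\to S_{\ell_1}$ are bijective $\varepsilon_p$-isometries with $\varepsilon_p\to0$ as $p\downarrow1$ [6, §3], but $\ell_p$ does not embed isomorphically in $\ell_1$. I do not claim that the exponent $1/6$ is optimal.

Both theorems rest on a symmetric statement. A *correspondence* between two sets is a relation that projects onto both. Its *distortion* is the supremum of $\big|\|x-y\|-\|x'-y'\|\big|$ over its members $(x,x')$ and $(y,y')$.

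**Proposition 3.** *Let $\mathcal R\subset S_X\times S_Y$ be a correspondence of distortion at most $\varepsilon$. For all $(x,x'),(y,y')\in\mathcal R$ and $t\in[0,1]$,*
$$\big|\|x'-ty'\|-\|x-ty\|\big|\le C\varepsilon^{1/6},$$
*where $C$ is absolute.*

In particular, the Gromov–Hausdorff distances satisfy $d_{GH}(B_X,B_Y)\le C\,d_{GH}(S_X,S_Y)^{1/6}$.

### Method and credit

Three ingredients below also appear in [11]: the radial defect, its propagation to the opposite end of a chord, and convexity estimates along the base ray. The rest of the argument is different.

We let the radii in $X$ and $Y$ vary independently, and touch the defect from above by an explicit saddle-shaped barrier. We then follow a finite chain of chords. Along the chain, weighted second differences of the two norms telescope, and the barrier would make one of them negative if the defect were large. No fixed point or ultrapower is needed.

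Section 4 uses the reflection argument of Vogt, Gevirtz and Väisälä [13, 3, 12]. Section 5 begins with an approximate form of [2, Proposition 2.6].

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. Constants implicit in $O(\cdot)$ are also absolute.

## 2. The barrier

Fix $\kappa>0$. For $\mathbf h=(h,h')\in[0,1]^2$ put
$$s=h+h',\quad z=h'-h,\quad \rho=\sqrt{hh'},\quad W=\kappa\rho(2-\rho),\quad \Psi=\sqrt{z^2+W}.$$
Also put $j=1/(2-\rho)\in[\frac12,1]$ and $k=1-j$.

For $V=(V_1,V_2)$, let $|V|=\max(|V_1|,|V_2|)$. Let $H(V)$ be the Hessian form of $\Psi$ at $\mathbf h$, and let
$$\Delta(V)=\Psi(\mathbf h+V)+\Psi(\mathbf h-V)-2\Psi(\mathbf h).$$
If $\mathbf h\pm V\in(0,1]^2$, then by Taylor's theorem $\Delta(V)$ is the value on $V$ of the Hessian at some point of the segment $[\mathbf h-V,\mathbf h+V]$.

To compute $H$, put $A=V_1/h$, $B=V_2/h'$ and $w=\sqrt W$. Let dots denote derivatives in the direction $V$. Then
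$$\frac{\dot\rho}{\rho}=\frac{A+B}2,\qquad \frac{\ddot\rho}\rho=-\frac{(A-B)^2}4,\qquad \frac{\rho w_\rho}{w}=k,\qquad\frac{\rho^2w_{\rho\rho}}w=-j^2.$$
Since $\ddot\Psi=(w\dot z-z\dot w)^2/\Psi^3+w\ddot w/\Psi$, we obtain
$$H(V)=\frac W{\Psi^3}\Big[\Big(V_2-V_1-\frac{kz}2(A+B)\Big)^2-\frac{\Psi^2}4\big(k(A-B)^2+j^2(A+B)^2\big)\Big].\tag{3}$$
The first square equals $\frac14\big(s(B-A)+jz(A+B)\big)^2$. Hence
$$H(V)=\frac W{4\Psi^3}(\alpha A^2+\beta B^2-2GAB),\tag{4}$$
where
$$\alpha=(s-jz)^2-(k+j^2)\Psi^2,\qquad \beta=(s+jz)^2-(k+j^2)\Psi^2,\qquad G=s^2-k\Psi^2+j^2W.$$
Computing the discriminant in the variables $B-A$ and $B+A$ gives
$$G^2-\alpha\beta=4j^2\Psi^2(s^2-kW).\tag{5}$$

**Lemma 4.** *Suppose that $0<h\le h'\le\min(1,20h)$ and $m:=\Psi(\mathbf h)\le s$.*

*(a) There are $\xi,\xi'\in[c,C]$ with $|\xi-\xi'|\le Cm/h$, and a number $\Gamma$, such that*
$$H(\xi u,\xi'v)\le\frac W{4m^3}(u^2+v^2-2\Gamma uv)\qquad(u,v\in\mathbb R),\tag{6}$$
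*and such that, for every $p\ge h$,*
$$\gamma(p):=2\Gamma\sqrt{p(p+m)}-(2p+m)\ \ge\ c\,\frac{m^2}h\Big(h+\frac{m^2}{h^2}+\frac{p-h}h\Big).\tag{7}$$

*(b) Put $Q(V)=(V_2-V_1)^2+m^2|V|^2/h^2$. Then $|H(V)|\le CWQ(V)/m^3$. If $\mathbf h\pm V\in[0,1]^2$, $|V|\le\delta h$ and $|V_2-V_1|\le\delta m$, where $\delta\le1/100$, then*
$$|\Delta(V)-H(V)|\le C\delta\,WQ(V)/m^3.$$

*Proof.* The numbers $h,h',s,\rho$ are comparable, and $0\le z\le m\le21h$.

(a) We have $\alpha\le\beta\le4s^2$ and $s^2/2\le G\le2s^2$. Put
$$\tilde\alpha=\max(\alpha,s^2/400),\qquad\tilde\beta=\max(\beta,s^2/400),$$
$$\xi=h/\sqrt{\tilde\alpha},\qquad\xi'=h'/\sqrt{\tilde\beta},\qquad\Gamma=G/\sqrt{\tilde\alpha\tilde\beta}.$$
Then (4) gives (6). The assertions about $\xi,\xi'$ follow from $h'-h\le m$ and $|\tilde\beta-\tilde\alpha|\le4sz$.

Write $D=2p+m$. If $\alpha<s^2/400$, then $\Gamma\ge5$. Since $1\le(p+m)/p\le22$, we have $5\sqrt{p(p+m)}\ge D$. Thus $\gamma(p)\ge D$, which implies (7).

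Otherwise $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$. Put $\Theta=2j\sqrt{s^2-kW}\ge s/2$. We claim that
$$(2h+m)\Theta-G\ge(\rho s^2+m^2)/8.\tag{8}$$

Let $e=(m-z)/s\in[0,1]$. Then $2h+m=s(1+e)$ and $W/s^2\le2e-e^2$. Since $k\le\frac12$,
$$(1+e)^2\Big(1-\frac{kW}{s^2}\Big)\ge(1+e)^2\Big(1-e+\frac{e^2}2\Big)=1+e-\frac{e^2}2+\frac{e^4}2\ge1+\frac W{2s^2}.$$
As $\sqrt{1+x}\ge1+2x/5$ on $[0,1]$, it follows that $(2h+m)\Theta\ge2j(s^2+W/5)$.

Write $j=\frac12+x$, so that $\rho/4\le x\le\frac12$. Using $W\le m^2\le s^2$, we get
$$\begin{aligned}(2h+m)\Theta-G&\ge(2j-1)s^2+\big(1-\tfrac35j-j^2\big)m^2\\&\ge2xs^2+(0.45-2.1x)m^2\\&\ge\tfrac12xs^2+0.15\,m^2.\end{aligned}$$
This proves (8). Consequently
$$D\Theta-G\ge(\rho s^2+m^2)/8+s(p-h).$$

By (5), $\Gamma^{-2}=1-m^2\Theta^2/G^2$, and in particular $\Gamma\ge1$. Therefore
$$\gamma(p)=\Gamma\sqrt{D^2-m^2}-D=\frac{\Gamma^2m^2(D^2\Theta^2/G^2-1)}{\Gamma\sqrt{D^2-m^2}+D}\ge\frac{m^2\Theta(D\Theta-G)}{2G^2}\ge\frac{m^2(D\Theta-G)}{16s^3}.$$
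This gives (7).

(b) The bound on $H$ follows from (3). Along the segment $[\mathbf h-V,\mathbf h+V]$:

- $h,h',\rho,W$ change by factors $1+O(\delta)$, and $j,k$ change by $O(\delta)$;
- $z$ changes by at most $\delta m$, so $\Psi=m(1+O(\delta))$;
- $A,B$ are $O(|V|/h)$ and change by $O(\delta|V|/h)$.

Thus the expression (3) changes by $O(\delta WQ(V)/m^3)$. Taylor's theorem finishes the proof. ∎

## 3. Proof of Proposition 3

We may assume $0<\varepsilon\le1$. Larger $\varepsilon$ is trivial, and $\varepsilon=0$ follows by taking a limit.

### Step 1. A touching point

For real $h,h'$ define
$$\mu(h,h')=\sup\big|\|x'-(1-h')y'\|-\|x-(1-h)y\|\big|,$$
the supremum being over $(x,x'),(y,y')\in\mathcal R$. This function is 1-Lipschitz in each variable. Since $\mu(0,0)\le\varepsilon$ and $\mu(1,1)=0$,
$$\mu\le\min(s+\varepsilon,\,2-s)\quad\text{on }[0,1]^2.$$

In particular $\mu\le|z|+2\varepsilon$ when $\min(h,h')\le\varepsilon/2$. By compactness of $[\varepsilon/2,1]^2$, there is a least $\kappa\ge0$ for which
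$$\mu\le\Psi+2\varepsilon\quad\text{on }[0,1]^2.\tag{9}$$
Since $\Psi(h,h)\le\sqrt\kappa$, it suffices to prove
$$\kappa^3\le C\varepsilon.\tag{10}$$

Assume $\kappa>0$. Then equality holds in (9) at some point $\mathbf h=(h,h')\in[\varepsilon/2,1]^2$. Interchanging $X$ and $Y$ if necessary, assume $h\le h'$. From now on $s,z,\rho,W,H,\Delta$ and $m=\Psi(\mathbf h)$ refer to this point.

We have $m\le\min(s,2-s)\le1$. Hence $\kappa\rho\le W=m^2-z^2\le4\rho^2$, and $m-z\le2(1-h')$. It follows that
$$\kappa\le4,\qquad m^2\ge W\ge\kappa\rho\ge\frac{\kappa^2}4,\qquad1-h'\ge\frac W{4m}.\tag{11}$$

We may also assume that
$$\varepsilon\le c_*m^3,\tag{12}$$
where $c_*$ is a small absolute constant fixed in Step 5. Otherwise (10) follows from $\kappa\le2m$.

We shall need one estimate outside the square. For $g<0$, homogeneity and an interchange of the pairs $(x,x')$ and $(y,y')$ give $\mu(g,g)=(1-g)\mu(\bar g,\bar g)$, where $\bar g=-g/(1-g)$. Together with (9), this yields
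$$\mu(g,g)\le C\big(\sqrt{\kappa|g|}+\varepsilon\big)\qquad(|g|\le1).\tag{13}$$

### Step 2. A chain of chords

Choose $(x,x'),(y,y')\in\mathcal R$ for which the expression defining $\mu(\mathbf h)$ is at least $m$. Let $E_0\in\{X,Y\}$ be the space in which the smaller of the two distances occurs. Let $E_0,E_1,\dots$ alternate between $X$ and $Y$, and put
$$(y_n,P_n)=\begin{cases}(y,\ (1-h)y)&\text{if }E_n=X,\\(y',\ (1-h')y')&\text{if }E_n=Y.\end{cases}$$
Call two points *partners* if, in the appropriate order, they form a member of $\mathcal R$.

Let $a_0\in E_0$ and $b_0\in E_1$ be the partners $x,x'$ in the appropriate order. Given partners $a_n\in S_{E_n}$ and $b_n\in S_{E_{n+1}}$, extend the segment from $b_n$ through the interior point $P_{n+1}$ until it meets the sphere again. Call this point $a_{n+1}$, and let $b_{n+1}$ be a partner of it. Put
$$p_n=\|a_n-P_n\|,\qquad\tilde q_n=\|b_n-P_{n+1}\|,\qquad q_n=p_n+m,\qquad e_n=\frac{a_n-P_n}{p_n}.$$

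Then $h\le p_n\le2$ and $b_n-P_{n+1}=-\tilde q_ne_{n+1}$. Moreover,
$$\tilde q_n+p_{n+1}=\|b_n-a_{n+1}\|\le\|a_n-b_{n+1}\|+\varepsilon\le p_n+\tilde q_{n+1}+\varepsilon.$$
So $\tilde q_n-p_n$ decreases by at most $\varepsilon$ at each step. It never exceeds $\mu(\mathbf h)=m+2\varepsilon$. Therefore
$$q_n-n\varepsilon\le\tilde q_n\le q_n+2\varepsilon.\tag{14}$$

Define
$$\nu_n(\sigma)=\|e_n+\sigma y_n\|+\|e_n-\sigma y_n\|-2\ \in[0,2|\sigma|].$$
Associate the first coordinate of $\mathbb R^2$ with $X$ and the second with $Y$. Let $V=V^n(\sigma,\tau)$ have $E_n$-coordinate $p_n\sigma$ and $E_{n+1}$-coordinate $q_n\tau$. By the definition of $\mu$,
$$\|-\tilde q_ne_{n+1}\pm q_n\tau y_{n+1}\|-p_n\|e_n\pm\sigma y_n\|\le\mu(\mathbf h\pm V).$$
Adding the two inequalities and using (14), we obtain
$$q_n\nu_{n+1}(\tau)-p_n\nu_n(\sigma)\le\mu(\mathbf h+V)+\mu(\mathbf h-V)-2m+(2n+4)\varepsilon.\tag{15}$$
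If $\mathbf h\pm V\in[0,1]^2$, then (9) gives
$$q_n\nu_{n+1}(\tau)-p_n\nu_n(\sigma)\le\Delta(V)+(2n+8)\varepsilon.\tag{16}$$

### Step 3. The case $h'>20h$

Take $n\in\{0,1\}$ with $E_n=Y$. Apply (16) with $\sigma=0$ and $\tau=h/(2q_n)$. Then $V=(h/2,0)$, and $\Delta(V)\ge-10\varepsilon$.

At every point of $[\mathbf h-V,\mathbf h+V]$, the quantities of Section 2 satisfy
$$0\le s-jz\le0.6125\,h',\qquad\Psi\ge z\ge0.925\,h',\qquad k+j^2\ge\tfrac34.$$
Hence $\alpha\le-h'^2/4$ on this segment. On it we also have $A\ge1/3$ and $B=0$, while $W$ stays comparable to its value at $\mathbf h$, so $\Psi\le Ch'$.

By (4) and (11), $\Delta(V)\le-cW/h'\le-c\kappa^2$. Thus $\kappa^2\le C\varepsilon$, and (10) follows because $\kappa\le4$.

From now on assume $h'\le20h$, so that Lemma 4 applies.

### Step 4. A fixed proportion of the steps give a definite gain

Let $\sigma_*\le1/200$ be a small positive absolute constant, chosen below, and put $\theta=\sigma_*/3$. Call $n$ *tight* if $h<\theta$ and $q_n<(1+\theta)h$. Otherwise call it *loose*. Since $q_n-h=(p_n-h)+m$, inequality (7) gives
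$$\gamma(p_n)\ge0\ \text{ for all }n,\qquad\gamma(p_n)\ge c\,\frac{m^2p_n}{h^2}\ \text{ for loose }n.\tag{17}$$

**Claim.** *If $(2N+8)\varepsilon\le\theta m$, then every interval of integers $I\subset[0,N-1]$ contains at least $c|I|-Ch/m$ loose indices.*

*Proof.* We may assume that some index is tight. Then $h<\theta$, $m<\theta h$ and $h'<(1+\theta)h$.

Put $U_n=\nu_n(\sigma_*)\in[0,2\sigma_*]$. For $n\in I$ take $V=V^n(\sigma_*,\sigma_*)$. The left side of (15) and (16) is then
$$p_n(U_{n+1}-U_n)+mU_{n+1}.$$

The two coordinates of $\mathbf h\pm V$ differ by at most $2m$. The first coordinate $g$ satisfies $|g|\le h+\sigma_*q_n\le\min(1,2p_n)$. By (13), the Lipschitz property of $\mu$, and $\kappa h\le m^2$,
$$\mu(\mathbf h\pm V)\le C\big(m+\sqrt{\kappa p_n}\big)\le Cmp_n/h.$$
Hence (15) gives
$$U_{n+1}-U_n\le Cm/h\qquad(n\in I).\tag{18}$$

Now suppose that both $n$ and $n+1$ are tight. Write $P_{n+1}=ty_{n+1}$, where $\frac12\le t\le1-h$. If $\|ty_{n+1}\pm\ell e_{n+1}\|=1$ and $0<\sigma_*\ell\le t$, then the triangle inequality gives, with the same sign,
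$$\|e_{n+1}\pm\sigma_*y_{n+1}\|\ge\frac{1-(t-\sigma_*\ell)}\ell\ge\sigma_*+\frac h\ell.$$
Apply this to $a_{n+1}$, with the plus sign and $\ell=p_{n+1}\le(1+\theta)h$. Apply it to $b_n$, with the minus sign and $\ell=\tilde q_n\le(1+2\theta)h$. Adding, we get
$$U_{n+1}\ge2\sigma_*-3\theta=\sigma_*.$$

Here $|V|\le2\sigma_*h$ and $|V_2-V_1|=\sigma_*m$. By Lemma 4(b) and $W\le m^2$, we have $\Delta(V)\le C_0\sigma_*^2m$, where $C_0$ does not depend on $\sigma_*$. Fix $\sigma_*$ so that $C_0\sigma_*\le1/3$. Then (16) gives $p_n(U_{n+1}-U_n)\le-3\theta m+\theta m+\theta m$, and so
$$U_{n+1}-U_n\le-\theta m/(2h).\tag{19}$$

If $I$ contains $L$ loose indices, then (19) holds for all but at most $2L+1$ indices in $I$. Use (18) for these, and sum over $I$:
$$-2\sigma_*\le\frac mh\Big(C(2L+1)-\frac\theta2|I|\Big).$$
Since $h/m\ge1$, the claim follows. ∎

### Step 5. A test sequence

Put $r_n=m/(p_n+q_n)$. Then
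$$m/5\le r_n\le\min\big(1,m/(2h)\big),\qquad m/p_n\le23r_n.$$
Define $u_0=0$ and $u_n=\min(1,r_0+\dots+r_{n-1})$. Let $N_0$ be the first index with $u_{N_0}=1$.

For a constant $\Lambda\ge1$ to be chosen, put $N=N_0+\lceil\Lambda h/m\rceil$ and $I=[N_0,N-1]$. Then
$$N\le\frac{7+\Lambda}m,\qquad\sum_{n<N_0}r_n\le2,\qquad\sum_{n<N}r_n\le3+\Lambda.\tag{20}$$
Take $c_*=\theta/(22+2\Lambda)$ in (12). Then the hypothesis of the Claim holds.

Put
$$Z=\frac{m^2}{h^2}\sum_{n<N}p_nu_n^2.$$
The terms with $n\in I$ show that $Z\ge\Lambda m$.

Let $Z_*$ be the part of $Z$ coming from loose indices. A tight index $n<N_0$ contributes at most $2m^2/h\le8mr_n$. The tight indices in $I$ together contribute at most $2m^2|I|/h$. Each loose index in $I$ contributes at least $m^2/h$, so the Claim gives $2m^2|I|/h\le CZ_*+Cm$. Thus
$$Z\le CZ_*+Cm,\tag{21}$$
with $C$ independent of $\Lambda$.

Set
$$J_n=p_nu_n^2+q_nu_{n+1}^2-2\Gamma\sqrt{p_nq_n}\,u_nu_{n+1}.$$
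Because $q_n-p_n=m$, we have the identity
$$J_n=\frac m2(u_{n+1}^2-u_n^2)+\frac{p_n+q_n}2(u_{n+1}-u_n)^2-\gamma(p_n)u_nu_{n+1}.$$
The first terms sum to $m/2$. The second terms sum to at most $m/2$, since $0\le u_{n+1}-u_n\le r_n$. By (17) and (21),
$$\sum_{n<N}J_n\le m-cZ_*\le C_1m-c_1Z,$$
where $c_1,C_1$ do not depend on $\Lambda$. Fix $\Lambda=\max(1,2C_1/c_1)$. Then
$$\sum_{n<N}J_n\le-c_1Z/2.\tag{22}$$
The constants $\Lambda$ and $c_*$ are now absolute.

### Step 6. Telescoping

Put $\omega_0=1$ and $\omega_{n+1}=\omega_nq_n/p_n$. Since $\log(q_n/p_n)\le m/p_n\le23r_n$, (20) gives
$$1\le\omega_n\le C\quad(n\le N),\qquad\sum_{n<N}\frac{\omega_n}{p_n}\le\frac Cm.\tag{23}$$

Let $\xi_n=\xi$ if $E_n=X$, and $\xi_n=\xi'$ if $E_n=Y$. Put $d=\min(h,1-h')$. For a small absolute constant $\delta>0$, define
$$\lambda=\delta\,\frac dh\,\frac m{\sqrt Z},\qquad\sigma_n=\frac{\lambda\xi_nu_n}{\sqrt{\omega_n}},\qquad V^n=V^n(\sigma_n,\sigma_{n+1}).$$
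In the order $(E_n,E_{n+1})$, the coordinates of $V^n$ are
$$\lambda\sqrt{p_n/\omega_n}\,\big(\xi_n\sqrt{p_n}\,u_n,\ \ \xi_{n+1}\sqrt{q_n}\,u_{n+1}\big).$$
The right side of (6) is symmetric in $u$ and $v$. So for either parity of $n$,
$$\frac{\omega_n}{p_n}H(V^n)\le\frac{\lambda^2W}{4m^3}J_n.\tag{24}$$

We next check that $V^n$ is small enough for (16) and Lemma 4(b). We have
$$p_n(u_{n+1}-u_n)\le m,\qquad|\xi-\xi'|\le Cm/h,\qquad 0\le\sqrt{q_n/p_n}-1\le m/h\le21.$$
These bounds give
$$|V^n|\le C\lambda(p_nu_n+m),\qquad|V^n_2-V^n_1|\le C\lambda\Big(\frac mhp_nu_n+m\Big).\tag{25}$$

Since $p_n\le2$, the definition of $Z$ gives $p_nu_n\le(h/m)\sqrt{2Z}$ for $n<N$. Taking $n=N_0$ shows that $m\le\sqrt{2Z}$. Therefore
$$\lambda p_nu_n\le C\delta d,\qquad\lambda\le C\delta d/h,\qquad\lambda m\le C\delta d.$$
By (25), $|V^n|\le C\delta d$ and $|V^n_2-V^n_1|\le C\delta m$. So for small $\delta$ we have $\mathbf h\pm V^n\in[0,1]^2$, and Lemma 4(b) applies with $C\delta$ in place of $\delta$.

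By (25) and $m\le21h$, we also have $Q(V^n)\le C\lambda^2(m^2p_n^2u_n^2/h^2+m^2)$. Hence, by (23),
$$\sum_{n<N}\frac{\omega_n}{p_n}Q(V^n)\le C\lambda^2(Z+m)\le C\lambda^2Z.\tag{26}$$

Apply (16) with $(\sigma,\tau)=(\sigma_n,\sigma_{n+1})$, multiply by $\omega_n/p_n$, and sum over $n<N$. The left side telescopes, and $\sigma_0=0$. Using Lemma 4(b) together with (20), (22), (23), (24) and (26), we find
$$0\le\omega_N\nu_N(\sigma_N)\le\frac{\lambda^2WZ}{m^3}\Big(-\frac{c_1}8+C\delta\Big)+\frac{C\varepsilon}{m^2}.$$
Fix $\delta$ so small that also $C\delta\le c_1/16$. Since $\lambda^2Z=\delta^2(d/h)^2m^2$, we conclude that
$$(d/h)^2\,Wm\le C\varepsilon.\tag{27}$$

If $d=h$, the left side of (27) is at least $\kappa^3/8$, by (11).

Otherwise $d=1-h'<h$. Then $h'>1/2$, so $h\ge1/40$ and $W\ge\kappa/40$. By the last inequality in (11), the left side of (27) is at least $W^3/(16m)\ge c\kappa^3$.

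In both cases (10) holds. This proves Proposition 3. ∎

## 4. Proof of Theorem 1

The relation
$$\mathcal R=\{(x,x')\in S_X\times S_Y:\|x'-f(x)\|\le\varepsilon\}$$
is a correspondence of distortion at most $3\varepsilon$. Its cone
$$\mathcal C=\{(tx,tx'):t\ge0,\ (x,x')\in\mathcal R\}$$
is a correspondence between $X$ and $Y$. It contains the graph of $F$, and related points have equal norms. By Proposition 3 and homogeneity, its distortion on pairs of norm at most $R$ is at most $CR\varepsilon^{1/6}$. This proves (1).

For (2) we use the following lemma.

**Lemma 5.** *Let $E,E'$ be normed spaces, $a\in B_E$, $b\in B_{E'}$ and $0<\delta\le1$. Put $\ell(u)=\max\|u\pm a\|$ and $\ell'(u')=\max\|u'\pm b\|$. Let $\mathcal S\subset E\times E'$ be a correspondence containing $(a,b)$ and $(-a,-b)$. Suppose that it has distortion at most $\delta$ on the pairs with $\min(\ell(u),\ell'(u'))\le3$. Then $(0,w)\in\mathcal S$ implies $\|w\|\le C\delta\log(2/\delta)$.*

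*Proof.* Say that $\mathcal S$ has *type* $(r,\delta)$, where $r\ge2$, if the hypothesis holds with $r$ in place of $3$. Call the pairs in question *admissible*.

The pairs $\pm(a,b)$ are admissible. Hence every admissible pair satisfies $|\ell(u)-\ell'(u')|\le\delta$. In particular, $(0,w)\in\mathcal S$ implies $\|w\|\le\ell'(w)\le1+\delta$.

Suppose that $r-\delta\ge2$, and define
$$\mathcal S_1=\{(u,v)\in E\times E:\ (u,u')\in\mathcal S\text{ and }(-v,-u')\in\mathcal S\text{ for some }u'\}.$$
This is a correspondence containing $\pm(a,a)$. The functions $\ell$ and $\ell'$ are even. So if $\min(\ell(u),\ell(v))\le r-\delta$, then $\ell'(u')\le r$, and both pairs in the definition are admissible. Thus $\mathcal S_1$ has type $(r-\delta,2\delta)$.

Given $(0,w)\in\mathcal S$, choose $w_1$ with $(-w_1,-w)\in\mathcal S$. Then $(0,w_1)\in\mathcal S_1$ and $\|w_1\|\ge2\|w\|-\delta$.

Start with $r=3$ and iterate $n$ times, where $\frac12<2^n\delta\le1$. The final type is $(3-(2^n-1)\delta,\,2^n\delta)$, and
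$$2^n\|w\|-n2^{n-1}\delta\le\|w_n\|\le1+2^n\delta\le2.$$
Hence $\|w\|\le(4+n/2)\delta$. ∎

Let $x_1,x_2\in B_X$. Translate $\mathcal C$ so that $\big(\frac{x_1+x_2}2,\frac{Fx_1+Fx_2}2\big)$ becomes the origin. Take $a=(x_1-x_2)/2$ and $b=(Fx_1-Fx_2)/2$.

Admissible pairs come from pairs of $\mathcal C$ of norm at most $4$. So Lemma 5 applies with $\delta=C\varepsilon^{1/6}$, provided $0<\delta\le1$. It gives
$$\Big\|F\Big(\frac{x_1+x_2}2\Big)-\frac{Fx_1+Fx_2}2\Big\|\le C\eta(\varepsilon).$$
If $\delta>1$ this bound is trivial, and the case $\varepsilon=0$ follows by taking a limit. Positive homogeneity now gives (2). ∎

## 5. Proof of Theorem 2

We treat complex values. For real values, omit $e_2$ and $\psi_2$ below. Write $\eta=\eta(\varepsilon)$.

By (2), $F(-x)=-Fx+O(\eta)$ on $B_X$. Hence $F$ preserves, up to $O(\eta)$, linear combinations of at most three elements of $B_X$ with coefficients in $[-1,1]$.

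**Approximate evaluation on a clopen set.** Let $U\subset K$ be nonempty and clopen. Put $e_1=\chi_U$ and $e_2=i\chi_U$. Choose norm-one real functionals $\psi_1,\psi_2$ on $Y$ with $\psi_l(Fe_l)=1$.

If $x_0\in B_X$ vanishes on $U$, then $\|e_l\pm x_0\|=1$. So $1\pm\psi_l(Fx_0)\le1+O(\eta)$, that is,
$$\psi_l(Fx_0)=O(\eta).$$

Next let $b=\psi_1(Fe_2)$. Then
$$1+b^2-O(\eta)\le\psi_1\big(F(e_1+be_2)\big)\le\sqrt{1+b^2}\le1+b^2/2.$$
So $b=O(\sqrt\eta)$, and likewise $\psi_2(Fe_1)=O(\sqrt\eta)$.

If $\varepsilon_0$ is small, the $2\times2$ matrix $M=(\psi_l(Fe_n))_{l,n}$ therefore has an inverse of norm at most $2$. Define
$$L_U=M^{-1}(\psi_1,\psi_2):Y\to\mathbb R^2=\mathbb C.$$
Then $\|L_U\|\le C$, and $L_UF(\zeta\chi_U+x_0)=\zeta+O(\eta)$ whenever $|\zeta|\le1$ and $x_0$ is as above.

For $x\in B_X$ and $k\in U$, write
$$x=x(k)\chi_U+x(1-\chi_U)+(x-x(k))\chi_U.$$
It follows that
$$|L_UFx-x(k)|\le C\eta+C\sup_U|x-x(k)|.$$

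**Passing to points.** The clopen neighbourhoods of $k$ form a neighbourhood base. Let $L_k$ be a pointwise cluster point of the bounded net $(L_U)$ as $U$ shrinks to $k$. Then $L_k$ is real-linear, $\|L_k\|\le C$, and
$$|L_kFx-x(k)|\le C\eta\qquad(x\in B_X).$$
The family $(L_k)_{k\in K}$ defines an operator $Y\to\ell_\infty(K)$ of norm at most $C$.

**Construction of $T$.** By the theorem of Goodner and Nachbin [4, 9], for $K$ Stonean the space $C(K,\mathbb R)$ is the range of a norm-one projection from every real Banach space that contains it isometrically. Applying this to real and imaginary parts gives a projection $\ell_\infty(K)\to C(K)$ of norm at most $2$. Composing, we obtain a real-linear operator $L:Y\to X$ with
$$\|L\|\le C,\qquad\|Lf(x)-x\|\le C\eta\quad(x\in S_X).$$

Every $w\in S_Y$ is within $\varepsilon\le C\eta$ of some $f(x)$, so $\|Lw\|=1+O(\eta)$. For small $\varepsilon_0$, the operator $L$ is therefore bounded below by $1/2$. Since $Y$ is complete, its range is closed. The range also comes within $1/2$ of every point of $S_X$, so it equals $X$ by Riesz's lemma.

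Thus $T=L^{-1}$ is an isomorphism of $X$ onto $Y$, and
$$\|Tx-f(x)\|\le2\|x-Lf(x)\|\le C\eta\qquad(x\in S_X).\qquad∎$$
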